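\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{remk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1][Proof]{\noindent{\bf #1.} }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\title{Bounds on the critical rate for percolation of even sites in random sequential adsorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles are deposited on the square lattice by random sequential adsorption, with even sites tried $\lambda$ times as often as odd ones. Penrose and Rosoman showed that the threshold $\lambda_c$ for percolation of the even phase lies strictly between $1$ and $10$. We prove that $1+10^{-157}<\lambda_c<7/4$. We also show that the transition is sharp, and that the critical curve of the enhanced model is bi-Lipschitz over its whole range, with explicit constants.
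\end{abstract}

\section{Introduction}

In random sequential adsorption (RSA) on $\Z^2$, the sites are tried in a random order, and each receives a particle unless a neighbour already holds one. This is a basic model of irreversible deposition; see \cite{Ev} for a survey. The final configuration is a patchwork of two chequerboard patterns, called the even and odd phases.

Penrose and Rosoman \cite{PR} asked how strongly the even sites must be favoured for the even phase to percolate. They proved that the critical ratio $\lambda_c$ of the arrival rates satisfies $1<\lambda_c<10$. Their lower bound comes with no explicit gap. Their upper bound is $4p_s/(1-p_s)$, where $p_s$ is the threshold for independent site percolation. This gives $8.49$ with the estimate of Wierman \cite{Wi}, and would exceed $5.8$ even with the simulated value $p_s\approx0.5927$. We know of no better upper bound in the literature. Our main result is that $\lambda_c<7/4$, together with an explicit lower bound on $\lambda_c-1$.

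We work with the enhanced model of \cite{PR}, in which diagonal connections are given to the even phase with probability $p$. Daniels and Penrose \cite{DP} proved that this model is critical at its self-dual point. They also proved that for $0<p<1$ the even phase starts to percolate exactly where the odd phase stops, and conjectured this for all $p$, including the original case $p=0$. We obtain this too.

As in those papers, we follow Aizenman and Grimmett \cite{AG} in comparing the derivatives of a connection probability in $\lambda$ and in $p$. Such comparisons normally use local modifications, which produce very poor constants. For the upper bound we avoid local modifications altogether. A diagonal connection matters only at the centre of a rigid pattern of four particles, and we charge these patterns to disjoint parts of the derivative in $\lambda$. For the lower bound we do modify the configuration, but a minimality argument replaces the case analysis of \cite{PR} and remains valid at $p=0$. We do not determine $\lambda_c$, and the constant in the lower bound is presumably very far from the truth.

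\section{Statement of results}

The sites $v\in\Z^2$ have independent exponential arrival times $t_v$, with rate $r_v=\lambda$ for even $v$ and $r_v=1$ for odd $v$. At time $t_v$ the site $v$ becomes occupied, unless it has been blocked by the occupation of a neighbour. Occupied even sites and blocked odd sites are {\em black}, and the other sites are {\em white}.

A {\em plaquette} is a unit square of the lattice. In the enhanced model each plaquette has an extra vertex at its centre, called a {\em diamond}, which is adjacent to its four corners. Independently of everything else, each diamond is black with probability $p$ and white otherwise. Let $\theta(\lambda,p)$ be the probability that the origin lies in an infinite black component, and put
\begin{align*}
\lambda^+(p)&:=\inf\{\lambda:\theta(\lambda,p)>0\},\\
\lambda^-(p)&:=\sup\{\lambda:\mbox{there is a.s.\ an infinite white component}\}.
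\end{align*}
The critical value of \cite{PR} is $\lambda_c=\lambda^+(0)$.

\begin{theo}\label{thm1}
We have $1+10^{-157}<\lambda_c<7/4$.
\end{theo}

\begin{theo}\label{thm2}
(i) For every $p\in[0,1]$ we have $\lambda^+(p)=\lambda^-(p)$.

(ii) Whenever $0\le p<q\le1$,
\begin{equation}\label{lip}
10^{-156}(q-p)\le\log\lambda^+(p)-\log\lambda^+(q)\le\tfrac54(q-p).
\end{equation}

(iii) If $p=0$ and $\lambda<\lambda_c$, then the size of the black component of the origin has an exponentially decaying tail.
\end{theo}

Part (i) is the conjecture stated after Theorem 1.1 of \cite{DP}; see also Remark \ref{rem} below. That theorem contains a version of (ii) on intervals $[\eps,1-\eps]$, with unspecified constants depending on $\eps$.

\section{Duality}

In this section we state two differential inequalities and deduce the theorems from them. We use the following results of \cite{DP}, numbered as in the arXiv version.
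\begin{itemize}
\item[(D1)] For all $p\in[0,1]$ we have $\lambda^-(p)=1/\lambda^+(1-p)$ (Lemma 2.3).
\item[(D2)] For all $p\in[0,1]$ we have $\theta(\lambda^+(p),p)=0$ and $\lambda^-(p)\le\lambda^+(p)$, with equality if $0<p<1$. Also $\lambda^+(1/2)=1$ (Theorem 1.1).
\item[(D3)] If white percolates, then the probability of a horizontal black crossing of $[-m,m-1]\times[-3m,3m-1]$ tends to zero as $m\to\infty$ (Lemma 2.7).
\end{itemize}
We also use two standard properties of RSA (see \cite{PS,PR}). The first is {\em monotonicity}: advancing even arrivals, or delaying odd ones, can only enlarge the black set. The second is {\em locality}: influence travels only along paths with increasing arrival times, so a given site is influenced from distance greater than $r$ with probability at most $4^r/\lfloor r/2\rfloor!$.

Write $|\cdot|$ for the $\ell_1$ norm, which we use to measure all distances. For $n\ge20$ let $G=G_n:=\{v\in\Z^2:|v|\le2n\}$. The plaquettes of $G$ are those with all four corners in $G$, and the {\em rim} consists of the sites of $G$ with $|v|\ge2n-1$. A {\em state} is a maximal stable subset of $G$, regarded as a set of occupied sites. We write $K\le K'$ if each site that is black in $K$ is black in $K'$.

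We identify plaquettes with their diamonds, and write $\xi$ for the set of black diamonds of $G$. Let $f(K,\xi)$, or simply $f(K)$, be the indicator that a black path joins the origin to the rim. Let $X$ be the state produced by RSA on $G$, and put
\[
h_n(\lambda,p):=\E f(X,\xi).
\]
RSA on $G$ is obtained from RSA on $\Z^2$ by suppressing the arrivals at the sites with $|v|=2n+1$, which are odd. Hence $h_n\ge\theta$ by monotonicity, while $\limsup h_n\le\theta$ by locality. Thus $h_n\to\theta$.

\begin{prop}\label{key1}
For $1\le\lambda\le7/4$ and $0\le p\le1$,
\[
\lambda\frac{\partial h_n}{\partial\lambda}\ge
\left(\frac{31}{35}+\frac{2-7p}{15}\log\lambda\right)\frac{\partial h_n}{\partial p}.
\]
\end{prop}

\begin{prop}\label{key2}
There is an absolute constant $C$ such that for $1\le\lambda\le7/4$ and $0\le p\le1/2$,
\[
\lambda\frac{\partial h_n}{\partial\lambda}\le10^{156}\,\frac{\partial h_n}{\partial p}+Ch_n.
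\]
\end{prop}

\pf[Proof of Theorem \ref{thm1}]
The function
\[
\pi(\ell):=\tfrac12-0.885\,\ell+\tfrac1{20}\ell^2-\tfrac18\ell^3
\]
is decreasing and $\pi(0.559)<0$, so it vanishes at some $\ell_0<0.559<\log(7/4)$. On $[0,\ell_0]$ we have $\pi(\ell)\le\frac12-0.85\,\ell$, and hence
\[
\frac{31}{35}+\frac{2-7\pi(\ell)}{15}\,\ell\ \ge\ \frac{31}{35}-\frac{\ell}{10}+\frac38\ell^2\ >\ -\pi'(\ell).
\]
By Proposition \ref{key1}, for all small $\eps>0$ and all $n$ the function $h_n(e^{\ell+\eps},\pi(\ell))$ is nondecreasing on $[0,\ell_0]$. Letting $n\to\infty$ and using (D2), we get
\[
\theta(e^{\ell_0+\eps},0)\ge\theta(e^\eps,1/2)>0.
\]
Therefore $\lambda_c\le e^{\ell_0}<7/4$.

Now let $0\le p<q\le1/2$, so that $1\le\lambda^+(q)\le e^{\ell_0}$. Along the curve
\[
(\lambda^+(q)e^s,\ q-10^{156}s),\qquad0\le s\le10^{-156}(q-p),
\]
Proposition \ref{key2} gives $dh_n/ds\le Ch_n$. By (D2), $\theta$ vanishes at the start of the curve, so it vanishes at the end. This proves the first inequality of (\ref{lip}) for $q\le1/2$. Taking $p=0$ and $q=1/2$ gives the lower bound on $\lambda_c$.
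\eop

\pf[Proof of Theorem \ref{thm2}]
On $[1,7/4]\times[0,1/2]$ the coefficient in Proposition \ref{key1} exceeds $4/5$. So $\theta(\lambda e^{5s/4},q-s)$ is nondecreasing in $s$ while its argument lies in this rectangle. Since $1\le\lambda^+<7/4$ on $[0,1/2]$, the second inequality of (\ref{lip}) follows for $q\le1/2$. In particular, for $0<q\le1/2$,
\[
\lambda^+(0)\le e^{5q/4}\lambda^+(q)=e^{5q/4}\lambda^-(q)\le e^{5q/4}\lambda^-(0).
\]
Letting $q\downarrow0$ and using (D2) and (D1), we obtain (i). Then $\lambda^+(1-p)=1/\lambda^+(p)$ for all $p$, which extends (\ref{lip}) from $[0,1/2]$ to $[0,1]$.

For (iii), tile $\Z^2$ by translates of $[-m,m-1]^2$. Call this tile {\em bad} if, for RSA on $G_{4m}$, a black path joins it to the complement of $[-3m,3m-1]^2$. Define badness of the other tiles by translation. White percolates by (i), so by (D3) and locality the probability that a tile is bad tends to zero as $m\to\infty$. Badness has a finite range of dependence which, measured in tiles, is bounded in $m$. By monotonicity, a black component with more than $36m^2$ sites meets only bad tiles. For large $m$, a union bound over connected sets of tiles now gives the exponential tail.
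\eop

\begin{remk}\label{rem}
{\rm Part (i) needs only a bound on the $p$-derivative by a multiple of the $\lambda$-derivative, uniformly down to $p=0$. A bound of this kind for rectangle crossings, with an unspecified constant, is stated in Proposition 2.1 of \cite{DP}, and (i) could also be deduced from it. What is new in our propositions is the size of the constant in the first, and the explicit constant and uniformity at $p=0$ in the second.}
\end{remk}

\section{Enhancement}

Fix $n$ and write $h=h_n$. We write $u\sim v$ for neighbouring sites of $G$, $N(v)$ for the set of neighbours of $v$, and $N[S]$ for a set $S$ together with its neighbours. A neighbour of an occupied site $u$ is {\em private} if it has no other occupied neighbour. A plaquette is {\em empty} if none of its corners is occupied.

\begin{figure}[htbp]
\[
\begin{array}{cccc}
\cdot&\bullet&\cdot&\cdot\\
a^*&d&c&\bullet\\
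u&a&b&\cdot\\
\cdot&d^*&\bullet&\cdot
\end{array}
\]
\caption{An empty plaquette $abcd$. Its ends are $u$ and the three sites marked $\bullet$.}
\label{fig}
\end{figure}

\begin{lemm}\label{pin}
(i) Each corner of an empty plaquette has exactly one occupied neighbour. These four sites, called the {\em ends} of the plaquette, are placed as in Figure \ref{fig} or its mirror image. Distinct empty plaquettes have no common corner.

(ii) A plaquette that is empty in two states $K\le K'$ has the same ends in both.

(iii) If $Q$ is not empty in $K$, then $f(K,\xi)$ does not depend on the colour of the diamond $Q$.
\end{lemm}

\pf
(i) The eight outer neighbours of the corners form four adjacent pairs, so at most four of them are occupied. Each is adjacent to just one corner, and each corner needs an occupied neighbour. There is therefore one occupied site for each pair and one for each corner, which leaves the two stated patterns. Each of the other three plaquettes at $a$ contains an end, and likewise for the other corners.

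(ii) The odd sites of $K'$ belong to $K$, and the even sites of $K$ belong to $K'$. So the unique occupied neighbour of each corner is the same in both states.

(iii) If an odd corner is occupied, at most one corner is black. If an even corner is occupied, the black corners are already connected along the sides of $Q$.
\eop

Write $\xi+Q$ and $\xi-Q$ for $\xi$ with $Q$ added or removed. Call $Q$ {\em pivotal} for $(K,\xi)$ if $f(K,\xi+Q)\ne f(K,\xi-Q)$. A pivotal plaquette is empty. If $u$ is odd and $f(K,\xi)=0$, or if $u$ is even and $f(K,\xi)=1$, let $k_K(u)$ be the number of pivotal plaquettes having $u$ as an end. Otherwise put $k_K(u)=0$.

\begin{lemm}\label{two}
For every site $x$ we have $\sum_{u\sim x}k_K(u)\le2$. If $k_K(u)=2$, then $u$ has four neighbours in $G$.
\end{lemm}

\pf
Two ends of a plaquette with the same parity are at distance $4$, so the sum counts distinct plaquettes. Suppose it is not zero, and let $W=N[N(x)\cap K]$. This is a connected set of sites of one colour, and it contains a corner of each plaquette counted.

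Suppose $f=0$, so that $W$ is white. Let $C_0$ be the black component of the origin. Let $C_1$ consist of the black components meeting the rim, together with all sites and diamonds not in $G$. Then $W,C_0,C_1$ are disjoint connected sets, and each diamond counted lies outside them and is adjacent to all three. Three such diamonds would give a $K_{3,3}$ minor in a planar graph.

Suppose $f=1$, so that $W$ is black. There is a self-avoiding black path from the origin to the rim whose vertices in $W$ are consecutive. It passes through each diamond counted, by way of its two black corners, one of which is in $W$. So that diamond comes immediately before or immediately after the visit to $W$, and the sum is at most $2$.

Finally, a site $u$ with fewer than four neighbours is even and lies in the rim. The path can then be ended at $u$, giving $k_K(u)\le1$.
\eop

Given a state $K$ and a site $v\notin K$, put $\tau_v:=\min\{t_u:u\in N(v)\cap K\}$. By induction over the arrivals, up to a null set,
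\begin{equation}\label{event}
\{X=K\}=\bigcap_{v\notin K}\{t_v>\tau_v\}.
\end{equation}
In particular $X$ is unchanged if an accepted arrival is advanced or a rejected one is delayed. Write $P_K$ and $\E_K$ for probability and expectation given $X=K$.

\begin{lemm}\label{cond}
(i) Under $P_K$, the times at the even sites of $K$ are independent of those at the odd sites of $K$.

(ii) Let $v\notin K$, $S=N(v)\cap K$ and $A\ge\sum_{z\in N[S]}r_z$. If the event $F$ depends only on the order of the times in $S$, then $P_K[F,\ \tau_v>s]\ge e^{-As}P_K[F]$ for $s\ge0$.

(iii) If $u\in K$ is odd, then $\E_K[t_u]+\lambda\sum_{x\sim u}\E_K[t_u;\tau_x=t_u]=1$.

(iv) If moreover $u$ has two private neighbours, then for each $x\sim u$ we have $\E_K[t_u-\tau_x]\le P_K[\tau_x<t_u]/(1+2\lambda)$.
\end{lemm}

\pf
By (\ref{event}), the conditional density of $(t_u)_{u\in K}$ is proportional to $e^{-H}$, where
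\[
H=\sum_{u\in K}r_ut_u+\sum_{v\notin K}r_v\tau_v.
\]
Each term involves times of just one parity, which gives (i). Adding $s$ to all the times in $S$ preserves $F$ and increases $H$ by at most $As$, which gives (ii). Integration by parts shows that $\E_K[t_u\,\partial H/\partial t_u]=1$, which is (iii). In (iv) we have $\partial H/\partial t_u\ge1+2\lambda$. So, given the other times in $K$ and given that $t_u$ exceeds some level, its mean excess over that level is at most $1/(1+2\lambda)$.
\eop

We next express the derivative in $\lambda$ in a form that treats the two parities alike. Let $x\sim y$, with $x$ even and $y$ odd, and let $\omega$ denote the arrival times at the other sites. A {\em tie} is a quadruple $(x,y,t,\omega)$ such that, in RSA on $G\setminus\{x,y\}$, no neighbour of $x$ or $y$ is occupied by time $t$. To a tie we attach three outcomes:
\begin{itemize}
\item $I$, the state obtained when $t_y=t<t_x$;
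\item $J$, the state obtained when $t_x=t<t_y$;
\item $M$, the outcome of RSA on $G\setminus\{x,y\}$.
\end{itemize}
Thus $y\in I$, $x\in J$ and $I\le J$. If $M$ is a state, then it is the outcome for very large $t_x$ and $t_y$, so $I\le M\le J$.

The ties on each edge are weighted by the measure
\[
\rho(dt,d\omega):=\lambda te^{-(1+\lambda)t}\,dt\,P(d\omega).
\]
Exchanging the parities and rescaling time turns this into the same measure with $1/\lambda$ in place of $\lambda$. Given $\xi$, a tie is {\em pivotal} if $f(I)=0$ and $f(J)=1$.

\begin{prop}\label{russo}
We have $\partial h/\partial p=\sum_QP[Q\mbox{ is pivotal}]$. Also, $\lambda\,\partial h/\partial\lambda$ is the total weight of the pivotal ties, averaged over $\xi$.
\end{prop}

\pf
The first statement is the Margulis--Russo formula. For the second, we differentiate in each even rate $r_x$ separately. Condition on everything except $t_x$, and let $\sigma$ be the time at which $x$ would be blocked if it had no arrival. Then $X$ is constant on $\{t_x<\sigma\}$ and on $\{t_x>\sigma\}$. So the contribution of $x$ is $\lambda\sigma e^{-\lambda\sigma}$ times the difference between the two values of $f$, or zero if $\sigma=\infty$. Now sum over the site $y$ that blocks $x$, and integrate over its arrival time $t=\sigma$, which has density $e^{-t}$.
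\eop

For a fixed edge $xy$ and state $K$, we have
\begin{equation}\label{rhoI}
\rho[I=K]=P[X=K]\;\E_K[\lambda\tau_x;\tau_x=t_y]
\end{equation}
if $y\in K$, and
\begin{equation}\label{rhoM}
\rho[M=K]=P[X=K]\int_0^\infty\lambda te^{-(1+\lambda)t}\,
\E_K[e^{\lambda\tau_x+\tau_y};\tau_x>t,\tau_y>t]\,dt
\end{equation}
if $x,y\notin K$. The first formula holds because $P[t_y\in dt,\ t_x>t]=e^{-(1+\lambda)t}dt$. The second holds because $X=K$ exactly when $M=K$, $t_x>\tau_x$ and $t_y>\tau_y$.

\section{Comparison of pivotal probabilities}

In this section we prove Proposition \ref{key1} by sharing out the pivotal ties among the ends of pivotal plaquettes. Fix $\xi$. If $u$ is odd and $k_K(u)\ge1$, the pair $(K,u)$ {\em claims}
\begin{itemize}
\item[(a)] the ties with $I=K$ and $y=u$.
\end{itemize}
If $k_K(u)=2$, it also claims
\begin{itemize}
\item[(b)] the ties with $I=K$, $x\sim u$ and $y\ne u$;
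\item[(c)] the ties with $M=K$ and $x\sim u$ for which $x$ or $y$ is a corner of a pivotal plaquette having $u$ as an end.
\end{itemize}
For even $u$ the definition is the same, with $x$ and $y$ exchanged and with $J$ in place of $I$.

The edges that the plaquette of Figure \ref{fig} contributes to (c) are $ab$, $ad$, $ad^*$ and $a^*d$. These lie in $G$. Indeed $u$ has four neighbours by Lemma \ref{two}, and $a$ has four because it has two opposite ones. Note that for odd $u$, on each of these edges {\em the site $y$ is adjacent to an even end of the plaquette}.

\begin{lemm}\label{disj}
Every claimed tie is pivotal, and no tie is claimed by two different pairs.
\end{lemm}

\pf
We use only monotonicity, Lemma \ref{pin} and the first part of Lemma \ref{two}, all of which are symmetric in the two colours. So consider a tie claimed by $(K,u)$ with $u$ odd, and let $Q$ be a pivotal plaquette with end $u$.

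We have $I\le K\le J$. Also $u\notin J$, since $u\sim x$, so $Q$ is not empty in $J$ by Lemma \ref{pin}(ii). Hence $f(I)\le f(K)=0$ and
\[
f(J,\xi)=f(J,\xi+Q)\ge f(K,\xi+Q)=1,
\]
so the tie is pivotal. Moreover,
\begin{equation}\label{inherit}
\mbox{any $Q'$ pivotal for $(J,\xi)$ is pivotal for $(K,\xi+Q)$,}
\end{equation}
because $Q'\ne Q$ and $f(K,\xi+Q-Q')\le f(J,\xi+Q-Q')=f(J,\xi-Q')=0$. Now suppose that $(K',u')$ claims the same tie.

{\bf Case 1: $u'$ is even.} Since $f(K)\ne f(K')$, at most one of $K,K'$ equals $M$, and by symmetry we may assume that $K'=J$. By (\ref{inherit}) and Lemma \ref{pin}(ii), $u'\in K$. As $u'\sim y$ and $y\in I$, we must have $K=M$. Then $u'\ne x$, so the second claim is of type (b) and $k_J(u')=2$. The first claim is of type (c), so we may choose $Q$ to have an even end adjacent to $y$. By (\ref{inherit}), there are then three pivotal plaquettes for $(K,\xi+Q)$ with an even end adjacent to $y$. This contradicts Lemma \ref{two}.

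{\bf Case 2: $u'$ is odd.} Both states belong to $\{I,M\}$, so we may assume that $K'\le K$. Since $f(K)=0$, each plaquette pivotal for $K'$ is pivotal for $K$, with the same ends. If both claims are of type (a), the two pairs coincide. Otherwise $k_K(u)=2$ or $k_K(u')=2$, and Lemma \ref{two} applied at $x$ gives $u=u'$.

It remains to exclude $K'=I$ and $K=M$. In that case $u\ne y$, so $k_I(u)=2$. The two pivotal plaquettes at $u$ are therefore the same for $I$ and $M$, with the same ends. But $y\in I$ is adjacent to one of these ends, which is impossible.
\eop

Put $w(\lambda):=\frac{31}{35}+\min\left(\frac2{15}\log\lambda,\ \frac13\log\lambda\right)$.

\begin{lemm}\label{weight}
Let $4/7\le\lambda\le7/4$. For odd $u$, the ties claimed by $(K,u)$ have weight at least $\frac12k_K(u)w(\lambda)P[X=K]$. For even $u$ the same holds with $w(1/\lambda)$.
\end{lemm}

\pf
We treat odd $u$; the even case follows on exchanging the parities and rescaling time. All weights below are divided by $P[X=K]$.

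Suppose first that $k_K(u)=1$. By (\ref{rhoI}) and Lemma \ref{cond}(iii), the weight claimed is $1-\E_Kt_u$. Since $u$ has a private neighbour, the same lemma gives $\E_Kt_u\le1/(1+\lambda)$. This suffices, because
\[
\frac{2\lambda}{1+\lambda}=1+\tanh(\tfrac12\log\lambda)\ge\min(1,\ 1+\tfrac12\log\lambda)\ge w(\lambda).
\]
From now on suppose that $k_K(u)=2$. Then $u$ has four neighbours, at least two of which are private.

{\bf Types (a) and (b).} By (\ref{rhoI}), these have total weight $\alpha:=\lambda\sum_{x\sim u}\E_K\tau_x$. Using Lemma \ref{cond}(iii) for the first equality, we have
\[
\alpha=1-\E_Kt_u+\lambda\sum_{x\sim u}\E_K[\tau_x;\tau_x<t_u],\qquad
\alpha=4\lambda\E_Kt_u-\lambda\sum_{x\sim u}\E_K[t_u-\tau_x].
\]
Eliminating $\E_Kt_u$ gives
\begin{equation}\label{alpha}
(1+4\lambda)\alpha=4\lambda-\lambda\sum_{x\sim u}\Big(\E_K[t_u-\tau_x]-4\lambda\E_K[\tau_x;\tau_x<t_u]\Big).
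\end{equation}
Private neighbours contribute nothing to this sum. Any other $x\sim u$ is diagonal to a private neighbour, and their second common neighbour is not occupied. So $x$ has at most three occupied neighbours, which between them have at most eight neighbours. By Lemma \ref{cond}(iv), and Lemma \ref{cond}(ii) with $A=3+8\lambda$, the summand for $x$ is at most
\[
P_K[\tau_x<t_u]\left(\frac1{1+2\lambda}-\frac{4\lambda}{3+8\lambda}\right)\le\frac{\max(1-\lambda,0)}{1+2\lambda}.
\]

For $\lambda\ge1$ it follows that $\alpha\ge4\lambda/(1+4\lambda)$. This is concave in $\log\lambda$, with values $4/5$ at $\lambda=1$ and $7/8$ at $\lambda=7/4$. As $\log(7/4)<9/16$, we get $\alpha\ge\frac45+\frac2{15}\log\lambda$.

For $\lambda\le1$, there being at most two nonzero summands in (\ref{alpha}), we get
\[
\alpha\ge\frac45-\frac{2(1-\lambda)(2+9\lambda)}{5(1+2\lambda)(1+4\lambda)}\ge\frac45+\frac13\log\lambda.
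\]
Here we used $2(1-\lambda)\le(1+\lambda)|\log\lambda|$, and $3(1+\lambda)(2+9\lambda)\le5(1+2\lambda)(1+4\lambda)$ for $\lambda\ge1/2$. In both cases $\alpha\ge w(\lambda)-3/35$.

{\bf Type (c).} Suppose that under $P_K$ the variables $\tau_x$ and $\tau_y$ dominate exponential variables of rates $A$ and $B$. By (\ref{rhoM}) and Lemma \ref{cond}(i), the edge $xy$ then contributes at least
\[
R(A,B):=\frac{\lambda AB}{(A-\lambda)(B-1)(A+B)^2}.
\]
By Lemma \ref{cond}(ii) we may take $A=1+4\lambda$ if $x$ is a corner of an empty plaquette, and $B=\lambda+4$ if $y$ is. In Figure \ref{fig}, the occupied neighbours of $a^*$ lie in a diagonal pair of sites, and so do those of $d^*$. So we may take $A=2+6\lambda$ for $x=a^*$, and $B=2\lambda+6$ for $y=d^*$.

With $s=\lambda+1/\lambda\le7/3$, we have
\[
R(1+4\lambda,\lambda+4)=\frac{4s+17}{25(3s+10)(s+2)}\ge\frac{79}{5525}>\frac1{70}.
\]
Also
\[
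R(1+4\lambda,2\lambda+6)=\frac{(1+4\lambda)(2\lambda+6)}{(1+3\lambda)(2\lambda+5)}\cdot\frac{\lambda}{(7+6\lambda)^2}\ge\frac75\cdot\frac1{196}=\frac1{140}.
\]
The bound on the first factor is equivalent to $1/2\le\lambda\le5$. The reciprocal of the second factor is convex, so it need only be checked at $4/7$ and $7/4$. Replacing $\lambda$ by $1/\lambda$ gives $R(2+6\lambda,\lambda+4)\ge1/140$.

Thus each edge in (c) contributes at least $1/140$ for each of its endpoints that is a corner of one of the two plaquettes. The edges $ab,ad,ad^*,a^*d$ provide six such incidences for each plaquette, and the two plaquettes have no common corner. So type (c) has weight at least $12/140=3/35$, and the total is at least $w(\lambda)$.
\eop

\pf[Proof of Proposition \ref{key1}]
The number of pivotal plaquettes is $\frac12\sum_uk_K(u)$. When $Q$ is pivotal, $f=1$ exactly when its diamond is black, and that colour is independent of whether $Q$ is pivotal. Sum Lemma \ref{weight} over $(K,u)$ and average over $\xi$. By Lemma \ref{disj} and Proposition \ref{russo},
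\[
\lambda\frac{\partial h}{\partial\lambda}\ge\big((1-p)w(\lambda)+p\,w(1/\lambda)\big)\frac{\partial h}{\partial p},
\]
which is the required inequality.
\eop

\section{Proof of Proposition \ref{key2}}

Throughout this section $1\le\lambda\le7/4$ and $p\le1/2$.

Any set $F$ of even sites determines a state: occupy the odd sites with no neighbour in $F$, and then all even sites that remain available. Write $\overline F\supseteq F$ for its even part, and call $F$ {\em closed} if $\overline F=F$. States correspond to closed sets in this way. If $K$ has even part $E$ and $y$ is odd, then $E\setminus N(y)$ is closed, and we denote the corresponding state by $K\oplus y$. We call $y$ a {\em cut} for $(K,\xi)$ if $f(K)=1$ and $f(K\oplus y)=0$.

We first bound the derivative in $\lambda$ by the expected number of cuts, and then turn cuts into pivotal plaquettes.

\begin{lemm}\label{energy}
For any state $K$, set $S\subseteq G$ and $t\ge0$,
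\[
P[X=K\mbox{ off }S,\ t_v>t\mbox{ for all }v\in S]\le e^{-t|S|}\,3^{|N[S]|}\,P[X=K].
\]
\end{lemm}

\pf
Let $A$ be the intersection of the events in (\ref{event}) with $v\notin N[S]$. It contains $\{X=K\mbox{ off }S\}$ and does not involve the times in $S$, so the left side is at most $e^{-t|S|}P[A]$. Each event in (\ref{event}) has probability at least $1/3$, and is decreasing in the times on $K$ and increasing in the others. By the Harris inequality \cite{Ha}, $P[X=K]\ge3^{-|N[S]|}P[A]$.
\eop

\begin{lemm}\label{cuts}
We have $\lambda\,\partial h/\partial\lambda\le e^{77}\,\Sigma$, where $\Sigma:=\sum_{y\ {\rm odd}}P[y\mbox{ is a cut}]$.
\end{lemm}

\pf
Let $tg(t)\,dt$ be the mean weight of the pivotal ties with time in $dt$, and let $\Phi(t):=\int_t^\infty g(s)\,ds$. By Proposition \ref{russo}, $\lambda\,\partial h/\partial\lambda=\int_0^\infty\Phi(t)\,dt$.

Fix $t$. Call $v$ {\em free} if it is neither occupied nor blocked at time $t$, and in that case let $X^v$ be the outcome when $t_v$ is replaced by $t$. With $x$ even and $y$ odd, we have
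\begin{align*}
g(t)&=\lambda\sum_{x\sim y}\E[f(X^x)-f(X^y);\ x,y\mbox{ free}],\\
\Phi(t)&=\sum_y\E[f(X)-f(X^y);\ y\mbox{ free}]=\lambda\sum_x\E[f(X^x)-f(X);\ x\mbox{ free}].
\end{align*}
The first line restates the definition of $\rho$. For the second, note that a free site contributes only if it is blocked at some time $s>t$, and decompose according to $s$ and the blocking site.

Adding and subtracting $f(X)$ in the first line gives $-\Phi'=g\le4(1+\lambda)\Phi\le11\Phi$. Hence $\Phi(t)\le e^{77}\Phi(t+7)$, and it suffices to prove that $\int_7^\infty\Phi\le\Sigma$.

Suppose that $y$ is free, $f(X)=1$ and $f(X^y)=0$. Let $S$ be the set on which $X$ and $X^y$ differ. The two processes agree before time $t$, so $t_v>t$ on $S$. Each $v\in S\setminus\{y\}$ is blocked in one of them by an earlier arrival in $S$, so $S$ is connected and contains $y$. Applying $\oplus y'$ for the odd sites $y'\in S$ in turn takes $X$ to $X^y$, through states that agree with $X$ off $S$. So some $y'\in S$ is a cut for some state $K$ that agrees with $X$ off $S$.

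At most $16^{m-1}$ connected sets of size $m$ contain a given site, and each has $|N[S]|\le3m+2$. Summing Lemma \ref{energy} over $y'$, $K$, $S$ and $y\in S$, and averaging over $\xi$, we get
\[
\Phi(t)\le\Sigma\sum_{m\ge1}m\,16^{m-1}\,3^{3m+2}\,e^{-tm}.
\]
Therefore $\int_7^\infty\Phi\le\frac9{16}\Sigma\sum_{m\ge1}(432e^{-7})^m\le\Sigma$.
\eop

It is now convenient to rotate and rescale, so that the even sites become the integer points of a square box. The odd sites become its unit squares, which we call {\em cells} and identify with their sets of four corners. Two even sites are {\em adjacent} if they lie in a common cell. Coordinates below refer to this picture, but distances keep their original meaning, so adjacent even sites are at distance $2$.

A set $E$ is closed exactly when each site outside $E$ lies in a cell disjoint from $E$. In particular, for closed $E$,
\begin{equation}\label{mid}
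\mbox{if both sites $v\pm(1,0)$, or both sites $v\pm(0,1)$, are in $E$, then $v\in E$.}
\end{equation}

Let $\Gamma(E)$ be the graph on $E$ that joins adjacent sites, and joins sites a knight's move apart if the diamond midway between them is black. Let $Z$ be the set of even sites with $|v|\ge2n-2$. A {\em crossing} is a self-avoiding path in $\Gamma(E)$ from the origin to $Z$. By Lemma \ref{pin}, a state with even part $E$ has $f=1$ exactly when there is a crossing.

\begin{lemm}\label{surgery}
Let $y$ be a cut for $(K,\xi)$ with $20<|y|<2n-20$, and let $D$ be the set of the $112$ diamonds within distance $7$ of $y$. Then some member of $D$ is pivotal for a pair $(K',\xi')$ such that $\xi\setminus D\subseteq\xi'\subseteq\xi$ and $K'$ agrees with $K$ at all sites more than distance $8$ from $y$.
\end{lemm}

\pf
Turn the diamonds of $D$ white one at a time. If this destroys all crossings, we have found a pivotal diamond. So assume that all of $D$ is white.

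Let $E$ be the even part of $K$. Repeatedly remove from $E$ a cell within distance $6$ of $y$, for as long as this can be done while leaving a crossing. The resulting set, still called $E$, is closed and has the following property.
\begin{itemize}
\item[(M)] Any cell within distance $6$ of $y$ that meets $E$ meets every crossing.
\end{itemize}
Let $\gamma$ be a shortest crossing. It meets the cell $y$, and we label its sites $\gamma_i$ so that $\gamma_0$ lies in $y$. Take $\gamma_0$ as $(0,0)$. The sites of $[-2,2]^2$ are within distance $5$ of $y$. So (M) applies to all cells containing them, and no knight's move from them is an edge.

{\bf Step 1: turns.} Let $|i|\le2$. As $\gamma$ is shortest, $\gamma_{i\pm1}$ are its only sites adjacent to $\gamma_i$, and up to symmetry $\gamma_{i+1}-\gamma_{i-1}$ is $(2,0)$, $(2,1)$ or $(2,2)$.

If it is $(2,1)$, then some cell meets $\gamma$ only at $\gamma_i$. Removing this cell destroys all crossings by (M), and the diamond midway between $\gamma_{i-1}$ and $\gamma_{i+1}$ is then pivotal. In this case we are done.

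If it is $(2,0)$, then the midpoint $v$ is in $E$ by (\ref{mid}). Were $v\ne\gamma_i$, the crossing through $v$ in place of $\gamma_i$ would miss the cells at $\gamma_i$ on the side away from $v$, contrary to (M).

We may therefore assume that $\gamma_i=ie$ for $|i|\le3$, where $e=(1,0)$ or $e=(1,1)$.

{\bf Step 2: the neighbourhood of the line.} Suppose that $v\in E$ is off the line $\Z e$ and adjacent to $\gamma_{-1}$, $\gamma_0$ or $\gamma_1$. As $\gamma$ is shortest, any site of $\gamma$ equal or adjacent to $v$ is some $\gamma_j$ with $|j|\le3$. Some cell at $v$ misses the line, and so misses $\gamma$, contrary to (M). Hence there is no such $v$.

The cell $c:=\{0,1\}\times\{-1,0\}$ therefore meets $E$ only in $\gamma_0$ and possibly $\gamma_1$. The only neighbours of $\gamma_1$ in $\Gamma(E)$ are $\gamma_0$ and $\gamma_2$, so by (M) every crossing visits $\gamma_0$. Consider $\Gamma(E\setminus\{\gamma_0\})$ with the sites of $Z$ identified. In this graph $\gamma_{-1}$ and $\gamma_1$ lie in different components, one containing the starting point of $\gamma$ and the other containing $Z$.

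Put $s=(0,3)$ if $e=(1,0)$, and $s=(-2,2)$ if $e=(1,1)$. The reflection that reverses the line fixes $s$. Relabelling if necessary, we may assume that $s$ is not in the component of $\gamma_1$.

{\bf Step 3: making a gap.} Put $F:=(E\setminus c)\cup\{z\}$, where $z=(0,1)$ if $e=(1,0)$, and $z=(-1,0)$ if $e=(1,1)$. Since $E\setminus c$ is closed, every site of $\overline F\setminus F$ is adjacent to $z$.

Suppose that $e=(1,0)$. By Step 2 and (\ref{mid}), $E$ misses $[-2,2]\times\{1,2\}$. So $F$ misses the cells $c$, $\{1,2\}^2$ and $\{-2,-1\}\times\{1,2\}$. These cover all the sites adjacent to $z$ except $\gamma_{-1}$ and $z':=(0,2)$. If $z'\in\overline F$, then both cells above $z'$ meet $E$, and so $s\in E$ by (\ref{mid}).

Suppose that $e=(1,1)$. For $-2\le i\le1$ the site $(i,i+1)$ is not in $E$, by Step 2, and three of its cells meet $\gamma$. So the fourth, $c_i:=\{i-1,i\}\times\{i+1,i+2\}$, misses $E$. Hence $F$ misses $c$, $c_0$ and $c_{-2}$. These cover all the sites adjacent to $z$ except $\gamma_{-1}$ and $z':=(-2,1)$. If $z'\in\overline F$, then the cell $\{-2,-1\}\times\{1,2\}$ meets $E$. Its corners other than $s$ lie in $c_{-1}\cup c_0$, so $s\in E$.

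In both cases $\overline F\subseteq F\cup\{z'\}$. The only site of $E\setminus c$ adjacent to $z$ is $\gamma_{-1}$. If $z'$ is present, then $s\in E$, and each site of $E$ adjacent to $z'$ is equal or adjacent to $s$. So the new sites have no edge to the component of $\gamma_1$, and $\overline F$ has no crossing.

On the other hand, $z$ is a knight's move from $\gamma_2$ in the first case and from $\gamma_1$ in the second. Making the corresponding diamond black restores a crossing, so that diamond is pivotal for $\overline F$.

We have altered even sites only within distance $7$ of $y$, and hence odd sites only within distance $8$.
\eop

\pf[Proof of Proposition \ref{key2}]
We split the sum $\Sigma$ into three parts. A cut requires $f=1$, so the sites with $|y|<20$ contribute at most a constant times $h$.

Suppose next that $20<|y|<2n-20$. Let $S$ be the ball of radius $8$ about $y$, so that $|N[S]|=181$. Group the pairs $(K,\xi)$ into classes according to $\xi$ and the restriction of $K$ to $G\setminus S$. For each class containing a pair for which $y$ is a cut, choose $(K',\xi')$ by Lemma \ref{surgery}. By Lemma \ref{energy} with $t=0$, and since $p\le1/2$, the probability of the class is at most $3^{181}$ times that of $(K',\xi')$. Each $(K',\xi')$ is chosen for at most $2^{112}$ classes. Hence
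\[
P[y\mbox{ is a cut}]\le3^{181}\,2^{112}\sum_{Q\in D}P[Q\mbox{ is pivotal}].
\]
Each diamond is within distance $7$ of at most $112$ sites, so these $y$ contribute at most $112\cdot3^{181}\,2^{112}\,\partial h/\partial p$.

Finally suppose that $|y|>2n-20$. Let $B_y$ be the set of even sites of $G$ within distance $21$ of $y$. In the rotated picture this is a rectangle meeting $Z$. Let $A_y$ be the event that $f=1$, all of $B_y$ is occupied, and every crossing visits a site within distance $23$ of $y$.

If $y$ is a cut for the state with even part $E$, then $A_y$ holds for $\overline{E\cup B_y}$, which differs from $E$ only within distance $23$ of $y$. So by Lemma \ref{energy}, $P[y\mbox{ is a cut}]$ is at most a constant times $P[A_y]$.

The events $A_y$ and $A_{y'}$ are disjoint when $|y-y'|>46$. Indeed, if both held, we could follow a crossing until it first came within distance $23$ of one of these sites, say $y$, and then continue to $Z$ through $B_y$, contradicting $A_{y'}$. Hence $\sum_yP[A_y]$ is at most a constant times $h$.

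Since $e^{77}\cdot112\cdot3^{181}\cdot2^{112}<10^{156}$, the result follows from Lemma \ref{cuts}.
\eop

\begin{thebibliography}{9}

\bibitem{AG} M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. {\em J. Statist. Phys.} {\bf 63} (1991), 817--835.

\bibitem{DP} C. J. E. Daniels and M. D. Penrose. Percolation of even sites for enhanced random sequential adsorption. {\em Stochastic Process. Appl.} {\bf 127} (2017), 803--830. arXiv:1508.07965.

\bibitem{Ev} J. W. Evans. Random and cooperative sequential adsorption. {\em Rev. Modern Phys.} {\bf 65} (1993), 1281--1329.

\bibitem{Ha} T. E. Harris. A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.} {\bf 56} (1960), 13--20.

\bibitem{PR} M. D. Penrose and T. Rosoman. Percolation of even sites for random sequential adsorption. {\em Stochastic Process. Appl.} {\bf 122} (2012), 1866--1886. arXiv:1102.0532.

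\bibitem{PS} M. D. Penrose and A. Sudbury. Exact and approximate results for deposition and annihilation processes on graphs. {\em Ann. Appl. Probab.} {\bf 15} (2005), 853--889.

\bibitem{Wi} J. C. Wierman. Substitution method critical probability bounds for the square lattice site percolation model. {\em Combin. Probab. Comput.} {\bf 4} (1995), 181--188.

\end{thebibliography}

\end{document}
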